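\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Viscous shocks in periodic media]{Existence and $L^1$ stability of viscous shocks of arbitrary speed and direction in periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $\p_tu+\dv_xA(x,u)-\Delta u=0$ in any dimension, for a flux which is periodic in $x$. We prove that two periodic stationary solutions are connected by a planar shock of given speed and direction if and only if the homogenized flux satisfies the Rankine--Hugoniot and Oleinik conditions. If the speed is nonzero or the direction is rational, the shocks form a one-parameter family, and all of them are stable under integrable perturbations of any size, in cylinders and in the whole space. No convexity, Lax or growth condition is needed. For standing shocks in an irrational direction, we obtain stability for almost every position of the shock. The proofs rely on a general estimate: around any bounded solution, the equation differs from its linearization by an error which is quadratic in $L^1$, uniformly in time. It follows that nonlinear $L^1$ stability is equivalent to a linear Liouville property.
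\end{abstract}

\maketitle

\section{Introduction}

We are interested in the behaviour as $t\to\infty$ of the solutions of
\be\label{eq:main}
\p_tu+\dv_xA(x,u)-\Delta u=0,\quad t>0,\ x\in Q.
\ee
Here $Q=\R^N/\Lambda$, where $N\geq1$ and $\Lambda$ is a subgroup of $\Z^N$. This includes the whole space, the cylinder $\R\times\T^{N-1}$ and the torus $\T^N$. Our only assumption on the flux is
\be\label{hyp:A}
A\in W^{1,\infty}_{\rm loc}(\T^N\times\R)^N,\qquad \p_u^2A\in L^\infty_{\rm loc}(\T^N\times\R)^N.
\ee

Since the flux depends on $x$, the part usually played by constants is taken by periodic stationary solutions, and a shock is a front joining two of them. In \cite{D10}, A.-L. Dalibard proved convergence to these solutions on the torus, under growth conditions on $A$. For $N=1$ she also constructed standing shocks, and proved their $L^1$ stability for data lying between the end states. She reduced the case of general data to the stability of the end states in $L^1(\R)$, and left aside shocks of nonzero speed. The stability of periodic solutions was then obtained by V. Le Blanc \cite{LB} on the line, and by Dalibard \cite{D11} in $\R^N$ for smoother fluxes with polynomial growth. This settled the case of standing shocks in dimension one for such fluxes.

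The closest result in higher dimension is due to Dalibard and M.-J. Kang \cite{DK}. They construct standing shocks in the coordinate directions, and prove their stability in $L^1(\R\times\T^{N-1})$. The data must lie between the end states, and a condition of Lax type is required when the perturbation has nonzero mass. The removal of the first restriction and the stability of periodic solutions in cylinders are left open there. Moving fronts are known for particular models: see J. Xin \cite{Xin} for solute transport, \cite{FX} for the one-dimensional Richards equation, and \cite{CLM} for small perturbations of fronts in a shear flow. For homogeneous fluxes, $L^1$ stability on the line is due to S. Osher and J. Ralston \cite{OR} and to H. Freist\"uhler and D. Serre \cite{FS}; see \cite{KM} for cylinders. The multidimensional theory also includes results for small perturbations \cite{Go,HZ}, and for large perturbations when the normal flux is strictly convex \cite{KO}.

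The purpose of this paper is to treat all dimensions, speeds and directions, and all integrable perturbations, assuming only the conditions which are necessary for a shock to exist. To our knowledge, the resulting stability theorem in $L^1(\R^N)$ is new even for homogeneous fluxes. In one case our answer is incomplete: for standing shocks in an irrational direction, we prove existence, but stability only for almost every position of the shock.

Our stability proof does not use the compactness of trajectories, nor any decay rate. We show that the linearized equation approximates \eqref{eq:main} for all times, by means of a quadratic interaction functional. Such functionals go back to J. Glimm \cite{Gl}; see also \cite{Bony,BB}. Ours is built on a solution of the adjoint equation, and works in every dimension. The remaining linear problem is solved by the argument of G. Choquet and J. Deny \cite{CD} and, in the irrational standing case, by the entropy method for diffusions \cite{Ka,BDKY}.

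\vskip2mm
We use the following notation. Functions on $Q$ are identified with $\Lambda$-periodic functions on $\R^N$. We set $Y_k=k+[0,1)^N$ for $k\in\Z^N$, $\mean f=\int_{\T^N}f$, and
$$
\|f\|_*=\|f\|_{L^1(Q)}+\|f\|_{L^\infty(Q)}.
$$
A \emph{solution} always means a weak solution which is bounded on its whole space-time domain.

\section{Main results}\label{sec:results}

We first collect some general facts. Since solutions are bounded, in each proof we may multiply $A$ by a cut-off function of $u$ which equals one on a neighbourhood of the range of the given solutions. Thus, in the proofs, $A$ vanishes for large $|u|$, and $|\p_uA|,|\p_u^2A|\leq B$ for some constant $B$. Large constants are then solutions, and every bounded datum generates a unique solution. The difference $w=u-U$ of two solutions satisfies
\be\label{eq:F}
\p_tw+\dv(bw)-\Delta w=0,
\ee
with the \emph{secant drift} $b=\int_0^1\p_uA(x,U+\theta w)\,d\theta$. The adjoint equation is
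\be\label{eq:B}
\p_t\phi+b\cdot\nabla\phi+\Delta\phi=0.
\ee
The properties of these equations that we need are listed in the Appendix. In particular, \eqref{eq:main} satisfies the comparison principle, is a contraction in $L^1$, and conserves the mass of differences.

The following statement is known under growth conditions (see \cite{D10,DK}).

\begin{prop}\label{prop:cell}
The mean values of the stationary solutions of \eqref{eq:main} on $\T^N$ form an interval $P$, possibly empty. For $p\in P$ there is exactly one such solution $v(\cdot,p)$ with mean $p$. The map $p\mapsto v(\cdot,p)$ is strictly increasing, and continuous in $L^\infty$.
\end{prop}

The homogenized flux is $\bar A(p)=\mean{A(\cdot,v(\cdot,p))}$.

\subsection{Existence of viscous shocks}

Fix a unit vector $e\in\R^N$, a speed $c\in\R$, and $p_r<p_l$ in $P$. The opposite ordering is obtained by changing $(e,c)$ into $(-e,-c)$. We write $v_l=v(\cdot,p_l)$, $v_r=v(\cdot,p_r)$, and
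$$
s=x\cdot e-ct,\qquad \Gamma=\{(\tau,k)\in\R\times\Z^N,\ k\cdot e=c\tau\},\qquad \Lambda_e=\Z^N\cap e^\perp.
$$
A \emph{shock} is a solution $U$ on $\R\times\R^N$ which is invariant under the translations of $\Gamma$, and such that, uniformly,
$$
U-v_l\to0\ \text{ as }s\to-\infty,\qquad U-v_r\to0\ \text{ as }s\to+\infty.
$$
Thus $U$ is a pulsating front if $c\neq0$, and is stationary if $c=0$. In both cases it is a solution on $\R^N/\Lambda$ for all $\Lambda\subset\Lambda_e$.

The direction $e$ is \emph{rational} if $\Lambda_e$ has rank $N-1$. We call $(e,c)$ \emph{regular} if $c\neq0$ or $e$ is rational. This means that $\Gamma$ is cocompact in the hyperplane $\{s=0\}$, and it is always the case when $N=1$. Finally, set
$$
g(p)=e\cdot\bar A(p)-cp.
$$

\begin{thm}\label{thm:ex}
A shock exists if and only if
\be\label{hyp:RHO}
g(p_l)=g(p_r)=:\alpha\qquad\text{and}\qquad g(p)<\alpha\quad\forall p\in(p_r,p_l).
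\ee
If \eqref{hyp:RHO} holds and $(e,c)$ is regular, the set of all shocks is a strictly increasing family $(U_\lambda)_{\lambda\in\R}$. This family is continuous in $L^\infty$, and converges locally uniformly to $v_r$ as $\lambda\to-\infty$ and to $v_l$ as $\lambda\to+\infty$. If $c\neq0$, its members are the time translates of one shock.
\end{thm}

\subsection{Stability of shocks and of periodic solutions}

We say that a solution $U$ on $[0,\infty)\times Q$ is \emph{stable in $L^1(Q)$} if the following holds. For every $t_0\geq0$, and any two solutions $u,\tilde u$ on $[t_0,\infty)\times Q$ with data in $U(t_0)+L^1(Q)$,
\be\label{def:stab}
\lim_{t\to\infty}\|u(t)-\tilde u(t)\|_1=\left|\int_Q(u-\tilde u)(t_0)\right|.
\ee
In particular, every integrable perturbation of $U$ with zero mass tends to zero in $L^1$. Our main result is the following.

\begin{thm}\label{thm:stab}
\begin{enumerate}[\bf (i)]
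\item For all $p\in P$ and all $\Lambda\subset\Z^N$, $v(\cdot,p)$ is stable in $L^1(\R^N/\Lambda)$.
\item If $(e,c)$ is regular, every shock is stable in $L^1(\R^N/\Lambda)$, for all $\Lambda\subset\Lambda_e$.
\item If $c=0$, $e$ is irrational and \eqref{hyp:RHO} holds, then for almost every $q\in(p_r,p_l)$ there is a shock $U$ with $\int_{Y_0}U=q$ which is stable in $L^1(\R^N/\Lambda)$, for all $\Lambda\subset\Lambda_e$.
\end{enumerate}
\end{thm}

Hence, for every speed and direction, \eqref{hyp:RHO} is equivalent to the existence of a stable shock. We do not know whether every shock is stable in case \textbf{(iii)}.

\begin{corol}\label{cor:asympt}
Let $(e,c)$ be regular, $\Lambda\subset\Lambda_e$ and $Q=\R^N/\Lambda$. Let $U$ be a shock, and let $u$ be a solution on $[0,\infty)\times Q$ with $u(0)\in U(0)+L^1(Q)$.
\begin{enumerate}[\bf (i)]
\item If $\Lambda$ has rank $N-1$, there is a unique shock $V$ such that $\int_Q(u-V)(0)=0$, and $\|u(t)-V(t)\|_*\to0$.
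\item Otherwise, $\|u(t)-U(t)\|_\infty\to0$ and $\|u(t)-U(t)\|_1\to|\int_Q(u-U)(0)|$.
\end{enumerate}
Moreover, if $u$ is any solution on $[0,\infty)\times\T^N$, then $\mean{u(0)}\in P$ and $u(t)\to v(\cdot,\mean{u(0)})$ uniformly.
\end{corol}

\begin{rem}
The boundedness of $u$ is necessary for these conclusions. It is automatic for bounded data if $u(0)$ lies between two periodic stationary solutions, or if $\p_uA$ is bounded (by \eqref{in:smooth}). It also holds under the growth conditions of \cite{D10,D11} when $Q=\T^N$ or $\R^N$. For a shock, apply the bounds of those papers to the data $\max(u(0),v_l)$ and $\min(u(0),v_r)$.
\end{rem}

\begin{rem}
The results of \cite{D10} on data lying between the end states hold for Lipschitz fluxes. This regularity is not enough for Theorem \ref{thm:stab}. Take $N=1$, $A=|u|$, and a bounded, integrable, odd datum which is positive for $x>0$. The solution stays odd, and solves $\p_tu+\p_xu=\p_{xx}u$ for $x>0$. Hence $\int_0^\infty u\,(1-e^{-x})\,dx$ is conserved, and the solution $0$ is not stable.
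\end{rem}

\subsection{Uniform in time linearization}

Given any solution $U$, let $L^U_{t_0,t}$ be the solution operator of the linearized equation, that is, of \eqref{eq:F} with $b=\p_uA(x,U)$.

\begin{thm}\label{thm:lin}
Let $u,U$ be solutions on $[0,\infty)\times Q$ with values in $[-R,R]$, and assume that $w_0=u(0)-U(0)\in L^1(Q)$. Then
$$
\sup_{t\geq0}\left\|u(t)-U(t)-L^U_{0,t}w_0\right\|_1\leq C\|w_0\|_1\|w_0\|_*.
$$
The constant $C$ depends only on $N$ and on the bounds of $\p_uA$ and $\p_u^2A$ on $\T^N\times[-R,R]$.
\end{thm}

We say that $U$ has the \emph{Liouville property} on $Q$ if every bounded solution of \eqref{eq:B} on $(0,\infty)\times Q$, with $b=\p_uA(x,U)$, is constant.

\begin{thm}\label{thm:crit}
A solution on $[0,\infty)\times Q$ is stable in $L^1(Q)$ if and only if it has the Liouville property on $Q$.
\end{thm}

The paper is organized as follows. Section \ref{sec:ex} contains the proofs of Proposition \ref{prop:cell} and Theorem \ref{thm:ex}. Theorems \ref{thm:lin} and \ref{thm:crit} are proved in Section \ref{sec:lin}, which does not depend on Section \ref{sec:ex}. Section \ref{sec:I} deals with periodic solutions and with the regular case, and Section \ref{sec:II} with standing shocks in irrational directions.

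\section{Existence of planar viscous shocks}\label{sec:ex}

\subsection{Stationary solutions at finite distance}

\begin{lem}\label{lem:interp}
Let $V_0\neq V_1$ be stationary solutions on $Q$ with $V_1-V_0\in L^1(Q)$. Then $V_1-V_0$ does not vanish. For each $\theta\in[0,1]$ there is a unique stationary solution $V_\theta$ between $V_0$ and $V_1$ such that $\int(V_\theta-V_0)=\theta\int(V_1-V_0)$. The map $\theta\mapsto V_\theta$ is strictly monotone, and continuous in $L^1\cap L^\infty$.
\end{lem}

\begin{proof}
Let the positive and negative parts of $w=V_1-V_0$ evolve separately under \eqref{eq:F}, with the secant drift. If both were nonzero, both would become positive everywhere, and $\|w\|_1$ would strictly decrease. Hence $w$ has a sign, which is strict because the fundamental solution is positive.

Consider the functions between $V_0$ and $V_1$ which have the prescribed mass. They form a closed convex subset of $V_0+L^1$, which is preserved by the semi-group $S_t$ of \eqref{eq:main}. For $t>0$, its image is equicontinuous and lies between $V_0$ and $V_1$, so it is relatively compact in $V_0+L^1$. By Schauder's theorem, $S_{2^{-j}}$ has a fixed point $f_j$ in this set. Since $f_j=S_1f_j$, a subsequence converges. The limit is fixed by $S_t$ for all dyadic $t$, and is therefore stationary.

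By the first part, these solutions are ordered by their masses. This gives uniqueness, monotonicity and continuity in $L^1$. Continuity in $L^\infty$ follows from \eqref{in:smooth}.
\end{proof}

Proposition \ref{prop:cell} is the case $Q=\T^N$ of this lemma. Notice that $P=\R$ for a truncated flux.

\subsection{Necessary conditions}

\begin{lem}\label{lem:nec}
If a shock exists, then \eqref{hyp:RHO} holds. If $(e,c)$ is regular, two shocks which agree at one point are equal.
\end{lem}

\begin{proof}
Let $U$ be a shock. Let $V$ be a shock or a periodic stationary solution, and denote by $q_l,q_r$ the means of its end states. Set $w=U-V$, and let $b$ be the secant drift. By Kato's inequality,
$$
\mu:=-\left(\p_tw_++\dv(bw_+)-\Delta w_+\right)
$$
is a non-negative measure. With $x'=x-(x\cdot e)e$, consider
$$
\zeta_R=R^{-2N}\chi(s/R)\,\eta(t/R^2,x'/R^2).
$$
Here $\chi,\eta\geq0$ are smooth and compactly supported, $\chi=1$ near $0$, and $\int_{\R\times e^\perp}\eta=1$. The terms involving $\chi''$ or derivatives of $\eta$ are $O(1/R)$, so that
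$$
\int\zeta_R\,d\mu=R^{-2N-1}\int\chi'(s/R)\,\eta\;(e\cdot b-c)w_+\,dx\,dt+O(1/R).
$$
We have $bw_+=\mathbf 1_{U>V}(A(x,U)-A(x,V))$. On the support of $\chi'(s/R)$, the functions $U,V$ are uniformly close to their end states, and periodic functions are averaged as $R\to\infty$. Hence
\be\label{eq:balance}
\lim_{R\to\infty}\int\zeta_R\,d\mu=\mathbf 1_{p_l>q_l}\big(g(p_l)-g(q_l)\big)-\mathbf 1_{p_r>q_r}\big(g(p_r)-g(q_r)\big).
\ee
The same computation with $w$ in place of $w_+$, and $V=v_r$, gives $g(p_l)=g(p_r)$.

For $x_0\cdot e=ct_0$, call \emph{box} of size $r$ the set $\{|t-t_0|<r,\ |x-x_0|<r\}$. If $\mu$ is bounded below on all boxes of some fixed size, then the limit \eqref{eq:balance} is positive.

Take $V=v(\cdot,p)$ with $p_r<p<p_l$. There are $s_0,\delta>0$ such that $w\geq\delta$ for $s\leq-s_0$ and $w\leq0$ for $s\geq s_0$. Suppose that the measures of a sequence of boxes of size $s_0+|c|+1$ tend to zero. After translation and extraction, $w$ converges uniformly and $b$ converges weakly-$*$. The limit of $w_+$ is a non-negative solution of an equation \eqref{eq:F} in the box. It is positive at some point at time $-1/2$, and zero at some point at time $1/2$. This contradicts Harnack's inequality. Hence \eqref{eq:balance} is positive, which means that $g(p)<g(p_l)$.

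Finally, let $V$ be a shock and let $(e,c)$ be regular. Then \eqref{eq:balance} vanishes. Since $\mu$ is invariant under $\Gamma$, which is cocompact in $\{s=0\}$, we get $\mu=0$. Thus $w_+$ solves \eqref{eq:F}. As $\Gamma$ contains elements with $\tau>0$, Harnack's inequality shows that $w_+$ is either zero or everywhere positive. The same holds for $w_-$.
\end{proof}

\subsection{Construction of the shocks}

We use approximation on finite cylinders as in \cite{DK}, together with an elliptic regularization, which is customary for pulsating fronts (see \cite{BH}).

\begin{prop}\label{prop:hull}
Assume \eqref{hyp:RHO}. There is a non-decreasing, right-continuous family $(\Psi_\lambda)_{\lambda\in\R}$ of functions on $\R^N$ such that
\be\label{eq:equiv}
\Psi_{\lambda+k\cdot e}(x+k)=\Psi_\lambda(x)\quad\forall k\in\Z^N,
\ee
and such that $(t,x)\mapsto\Psi_{\lambda+ct}(x)$ is a shock for every $\lambda$. Moreover, $\Psi_\lambda$ converges locally uniformly to $v_r$ as $\lambda\to-\infty$, and to $v_l$ as $\lambda\to+\infty$.
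\end{prop}

\begin{proof}
On $\R\times\T^N$, with variables $(s,y)$, set $D=e\p_s+\nabla_y$. We look for a solution of
\be\label{eq:profile}
D\cdot D\Phi+c\p_s\Phi=D\cdot A(y,\Phi).
\ee

\vskip1mm
\noindent{\it First step. Approximate problem.}
Add $n^{-1}\p_s^2\Phi$ to the left-hand side, and impose $\Phi=v_l$ at $s=-n$ and $\Phi=v_r$ at $s=n$. This problem is uniformly elliptic and $A$ is bounded. Schauder's theorem therefore gives a solution $\Phi_n$, which belongs to $W^{2,q}$ for all $q<\infty$.

The functions $v_l,v_r$ solve the same equation. By the comparison principle for operators in divergence form \cite[Theorem 10.7]{GT}, we have $v_r\leq\Phi_n\leq v_l$. Comparing $\Phi_n(\cdot+h,\cdot)$ with $\Phi_n$ on $(-n,n-h)\times\T^N$, we then obtain $\p_s\Phi_n\leq0$.

Set $P_n(s)=\mean{\Phi_n(s,\cdot)}$. Integration in $y$ gives a constant $\alpha_n$ such that
\be\label{eq:flux}
\mean{e\cdot A(\cdot,\Phi_n)}-cP_n-(1+n^{-1})P_n'=\alpha_n\quad\text{on }[-n,n].
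\ee
Averaging in $s$ shows that $\alpha_n$ is bounded, so $P_n'$ is bounded too. Evaluating at the end points, we get
$$
\alpha_n-\alpha=(1+n^{-1})|P_n'(\pm n)|\geq0.
$$

Extend $\Phi_n$ by $v_l$ for $s<-n$ and by $v_r$ for $s>n$. The regularized equation then holds on $\R\times\T^N$, up to two measures carried by $\{s=\pm n\}$, each of total variation $\alpha_n-\alpha$. Multiplying it by $\chi(s)^2\Phi_n$, with $\chi$ a cut-off function, we find that $D\Phi_n$ is bounded in $L^2_{\rm loc}$, uniformly under translations in $s$. By monotonicity, $\p_s\Phi_n$ is bounded in $L^1$. Hence any sequence of translates of the $\Phi_n$ is bounded in $W^{1,1}_{\rm loc}$, and relatively compact in $L^1_{\rm loc}$.

\vskip1mm
\noindent{\it Second step. Convergence of $\alpha_n$.}
There is an interval of length $\sqrt n$ in $(-n,n)$ on which $P_n$ varies by $O(n^{-1/2})$. Translate its centre to the origin. Every limit point of the translated functions solves \eqref{eq:profile} and is independent of $s$. It is therefore equal to $v(\cdot,q)$ for some $q\in[p_r,p_l]$. Along the corresponding subsequence, \eqref{eq:flux} gives $\alpha_n\to g(q)\leq\alpha$. Since $\alpha_n\geq\alpha$, we conclude that $\alpha_n\to\alpha$.

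\vskip1mm
\noindent{\it Third step. Passage to the limit.}
Now translate $\Phi_n$ so that $P_n(0)=\bar p:=(p_l+p_r)/2$, and let $\Phi$ be a limit point. By the second step, $\Phi$ solves \eqref{eq:profile} on $\R\times\T^N$. It is non-increasing in $s$, its mean $\bar\Phi=\mean\Phi$ is Lipschitz, and
$$
\bar\Phi(0)=\bar p,\qquad \mean{e\cdot A(\cdot,\Phi)}-c\bar\Phi-\bar\Phi'=\alpha.
$$
The limits of $\Phi$ as $s\to\mp\infty$ are thus solutions $v(\cdot,q_\mp)$, with $p_r\leq q_+\leq\bar p\leq q_-\leq p_l$ and $g(q_\mp)=\alpha$. By \eqref{hyp:RHO}, $q_-=p_l$ and $q_+=p_r$.

Set $\Psi_\lambda(x)=\Phi(x\cdot e-\lambda,x)$. In the sense of distributions,
$$
c\p_\lambda\Psi+\dv_xA(x,\Psi)-\Delta_x\Psi=0.
$$
If $c\neq0$, the function $\Psi$ is uniformly H\"older continuous by parabolic regularity. If $c=0$, then $\Psi_\lambda$ is a stationary solution for almost every $\lambda$. These solutions are equicontinuous, and we define $\Psi_\lambda$ for all $\lambda$ as the limit from the right. In both cases \eqref{eq:equiv} holds. The limits as $\lambda\to\pm\infty$ hold in $L^1_{\rm loc}$, hence locally uniformly. Together with \eqref{eq:equiv}, they give the uniform limits required of a shock.
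\end{proof}

\subsection{End of the proof of Theorem \ref{thm:ex}}

Let $(e,c)$ be regular. If $c\neq0$, set $U_\lambda(t,x)=\Psi_{\lambda+ct}(x)$. These shocks are distinct, since a moving shock is not periodic in time. By Lemma \ref{lem:nec}, they are strictly ordered.

If $c=0$, choose $k\in\Z^N$ with $k\cdot e>0$, and set $U_n=\Psi_0(\cdot-nk)$ for $n\in\Z$. This sequence is increasing. In the cylinder $\R^N/\Lambda_e$, the integral of $U_{n+1}-U_n$ over $\{|x\cdot e|<R\}$ reduces to two integrals over slabs of width $k\cdot e$. It is thus bounded in $R$, and $U_{n+1}-U_n$ is integrable. Lemma \ref{lem:interp} provides the solutions $U_\lambda$ for $n<\lambda<n+1$. They are shocks because they lie between two shocks.

In both cases the family has the stated continuity and limits. Any shock $V$ takes at some point a value strictly between $v_r$ and $v_l$. It then agrees with some $U_\lambda$ at that point, and $V=U_\lambda$ by Lemma \ref{lem:nec}. \qed

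\section{Uniform in time linearization estimates}\label{sec:lin}

In this section, the constants $C$ depend only on $N$ and $B$.

\subsection{An interaction estimate}

\begin{prop}\label{prop:inter}
There is $M_0=M_0(N,B)>0$ with the following property. Let $b,b_0$ be vector fields on $(0,T)\times Q$ bounded by $B$. Let $\rho\geq0$ solve \eqref{eq:F} with drift $b$, and let $\phi$ solve \eqref{eq:B} with drift $b_0$. Assume that $\rho(0)\in L^1\cap L^\infty$ and that
$$
|\phi|\leq1,\qquad |b-b_0|\leq B\rho,\qquad M:=\|\rho(0)\|_1\leq M_0.
$$
Then
$$
\int_0^T\!\!\int_Q\rho^2|\nabla\phi|\leq CM\|\rho(0)\|_*.
$$
\end{prop}

\begin{proof}
Set $d(t)=\int_Q\rho(t)^2|\nabla\phi(t)|$. By \eqref{in:smooth} and \eqref{in:grad}, $d$ is integrable, and the times $t<1$ and $t>T-1$ contribute at most $CM\|\rho(0)\|_*$. We may thus assume that $T>2$. The interaction functional is
$$
I(t)=\int_Q\!\int_Q\rho(t,x)\rho(t,y)\,|\phi(t,x)-\phi(t,y)|\,dx\,dy,\qquad 0\leq I\leq2M^2.
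$$
Fix $t\in(0,T-2)$, and write $G_a(x)=\exp(-|x|^2/4a)$ and $\psi=\phi(t+2)$. Let $K(x,x')$ be the fundamental solution for the drift $b$ between the times $t$ and $t+2$. By Lemma \ref{lem:gauss}, there is $c_0=c_0(N,B)>0$ such that
$$
K(x,x')\geq\nu_k(x'):=c_0G_{1.7}(x'-k)\qquad\forall x\in Y_k,\ x'\in\R^N.
$$
Define
$$
a_k=\int_{Y_k}\rho(t),\qquad\omega_k=\int_{\R^N}\!\int_{\R^N}\nu_k(x')\nu_k(y')|\psi(x')-\psi(y')|\,dx'\,dy'.
$$
Both sequences are $\Lambda$-periodic. We set $\Sigma=\sum_{k\in\Z^N/\Lambda}a_k^2\omega_k$.

\vskip1mm
\noindent{\it First step. The increment of $I$ controls $\Sigma$.}
We have
$$
I(t+2)=\int_Q\!\int_Q\rho(t,x)\rho(t,y)E(x,y)\,dx\,dy,
$$
where
$$
E(x,y)=\int_{\R^N}\!\int_{\R^N}K(x,x')K(y,y')|\psi(x')-\psi(y')|\,dx'\,dy'.
$$
With $\tilde\phi(x)=\int K(x,x')\psi(x')\,dx'$, we always have $E(x,y)\geq|\tilde\phi(x)-\tilde\phi(y)|$. If $x,y\in Y_k$, write $K(x,\cdot)\otimes K(y,\cdot)$ as the sum of $\nu_k\otimes\nu_k$ and of a non-negative remainder. The antisymmetric function $\psi(x')-\psi(y')$ has zero integral against $\nu_k\otimes\nu_k$. Applying the triangle inequality to the remainder only, we get
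$$
E(x,y)\geq|\tilde\phi(x)-\tilde\phi(y)|+\omega_k\qquad\forall x,y\in Y_k.
$$
On the other hand, $(\p_t+b\cdot\nabla+\Delta)\phi=(b-b_0)\cdot\nabla\phi$. By Duhamel's formula,
$$
\int_Q\rho(t)\,|\tilde\phi-\phi(t)|\leq\int_t^{t+2}\!\!\int_Q\rho\,|b-b_0||\nabla\phi|\leq B\int_t^{t+2}d.
$$
Consequently,
\be\label{in:step1}
\Sigma\leq I(t+2)-I(t)+2BM\int_t^{t+2}d.
\ee

\vskip1mm
\noindent{\it Second step. $\Sigma$ controls $d(t+1)$.}
By Lemma \ref{lem:gauss},
$$
\rho(t+1,x)\leq C\sum_{k\in\Z^N}a_kG_{1.1}(x-k).
$$
Since $G_{1.1}^2=G_{0.6}\,G_{6.6}$, the Cauchy--Schwarz inequality gives
$$
\rho(t+1,x)^2\leq C\sum_{k\in\Z^N}a_k^2\,G_{0.6}(x-k).
$$
The gradient bound of Lemma \ref{lem:gauss}, for the drift $b_0$, gives for every constant $\kappa$
$$
|\nabla\phi(t+1,x)|\leq C\int_{\R^N}G_{1.1}(x-x')|\psi(x')-\kappa|\,dx'.
$$
In the term of index $k$ we take $\kappa=\kappa_k:=\int\nu_k\psi/\int\nu_k$. We use the periodicity to turn the integral over $Q$ into an integral over $\R^N$. Since $G_{0.6}*G_{1.1}$ is a multiple of $G_{1.7}$, we obtain
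\be\label{in:step2}
d(t+1)\leq C\sum_{k\in\Z^N/\Lambda}a_k^2\int_{\R^N}\nu_k\,|\psi-\kappa_k|\leq C\Sigma.
\ee

\vskip1mm
\noindent{\it Third step. Conclusion.}
Combine \eqref{in:step1} and \eqref{in:step2}, and integrate over $t\in(0,T-2)$. The integral of $I(t+2)-I(t)$ is at most $4M^2$. Adding the two end intervals, we get
$$
\int_0^Td\leq CM\|\rho(0)\|_*+CM\int_0^Td.
$$
The last term is absorbed if $M_0$ is small enough.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lin}}

Set $w=u-U$ and $M=\|w_0\|_1$. The quantity to be estimated is at most $2M$, so we may assume that $M\leq M_0$. Let $b$ be the secant drift, and $b_0=\p_uA(x,U)$. Let $\rho$ solve \eqref{eq:F} with drift $b$ and datum $|w_0|$. Then $|w|\leq\rho$ and $|b-b_0|\leq B\rho$.

Given $T>0$ and $|h|\leq1$, let $\phi$ solve \eqref{eq:B} with drift $b_0$ and $\phi(T)=h$. Then
$$
\int_Q\big(w(T)-L^U_{0,T}w_0\big)h=\int_0^T\!\!\int_Qw\,(b-b_0)\cdot\nabla\phi\leq B\int_0^T\!\!\int_Q\rho^2|\nabla\phi|.
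$$
We apply Proposition \ref{prop:inter} and take the supremum over $h$. \qed

\subsection{Proof of Theorem \ref{thm:crit}}

Let $X_0$ be the space of functions in $L^1\cap L^\infty(Q)$ with zero mass. We call a solution $U$ \emph{mixing} if $\|L^U_{t_1,t}w\|_1\to0$ as $t\to\infty$, for all $w\in X_0$ and all times $t_1$ in its domain.

\vskip1mm
\noindent{\it First step. Mixing is equivalent to the Liouville property.}
For a bounded solution $\phi$ of the adjoint equation, $\int w\,\phi(t_1)=\int(L^U_{t_1,t}w)\,\phi(t)$. If $U$ is mixing, then $\phi(t_1)$ is orthogonal to $X_0$ for all $t_1$, so $\phi$ is constant.

Conversely, $\|L^U_{t_1,T}w\|_1=\int w\,\phi_T(t_1)$ for some adjoint solution with $|\phi_T|\leq1$. Under the Liouville property, a subsequence of $\phi_T$ converges locally uniformly to a constant as $T\to\infty$. Hence this non-increasing norm tends to zero.

\vskip1mm
\noindent{\it Second step. Stability implies mixing.}
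Let $w\in X_0$. For small $\theta>0$, the solution with datum $U(t_1)+\theta w$ is not affected by the truncation of the flux, by \eqref{in:smooth}. Stability and Theorem \ref{thm:lin} give $\lim\|L^U_{t_1,t}w\|_1\leq C\theta\|w\|_*^2$. Let $\theta\to0$.

\vskip1mm
\noindent{\it Third step. If $U$ is mixing, so is every solution $u$ with $u(t_0)\in U(t_0)+L^1$.}
By subdividing the segment from $U(t_0)$ to $u(t_0)$, it suffices to treat the case $\|(u-U)(t_0)\|_*\leq\e$, for some $\e=\e(N,B)>0$. Then $\|(u-U)(t)\|_*\leq C\e$ for all $t\geq t_0$.

Let $t_1\geq t_0$, let $w\in X_0$ with $\|w\|_*=\e$, and let $u'$ be the solution with $u'(t_1)=u(t_1)+w$. Apply Theorem \ref{thm:lin}, from time $t_1$, to the three pairs $(u,U)$, $(u',U)$ and $(u',u)$. This gives
$$
\|L^u_{t_1,t}w-L^U_{t_1,t}w\|_1\leq C\e^2\qquad\forall t\geq t_1.
$$
Since $U$ is mixing, we deduce by linearity that
\be\label{in:almost}
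\lim_{t\to\infty}\|L^u_{t_1,t}w\|_1\leq C\e\|w\|_*\qquad\forall w\in X_0,\ \forall t_1\geq t_0.
\ee
Let $\ell$ be the left-hand side. Apply \eqref{in:almost} to $L^u_{t_1,t_2+1}w$, from time $t_2+1$. By \eqref{in:smooth}, we obtain $\ell\leq C\e\|L^u_{t_1,t_2}w\|_1$. Letting $t_2\to\infty$ yields $\ell\leq C\e\ell$, so that $\ell=0$ if $\e$ is small.

\vskip1mm
\noindent{\it Fourth step. Mixing implies stability.}
As in \cite{FS,D10}, the contraction property allows us to pass from small to large perturbations. Let $u,\tilde u$ be as in \eqref{def:stab}, and assume first that $w=u-\tilde u$ has zero mass. Set $\ell=\lim\|w(t)\|_1$ and $H=\sup_t\|w(t)\|_*<\infty$. For $\theta\in(0,1)$, let $u_\theta$ be the solution with $u_\theta(t_1)=\tilde u(t_1)+\theta w(t_1)$. We estimate $u-u_\theta$ by contraction, and $u_\theta-\tilde u$ by Theorem \ref{thm:lin}:
$$
\|w(t)\|_1\leq(1-\theta)\|w(t_1)\|_1+\theta\|L^{\tilde u}_{t_1,t}w(t_1)\|_1+C\theta^2H^2.
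$$
The solution $\tilde u$ is mixing by the third step. Letting $t\to\infty$, and then $t_1\to\infty$, we get $\ell\leq C\theta H^2$. Hence $\ell=0$.

In general, write $w(t_0)=w'+w''$ with $w'\in X_0$ and $\|w''\|_1=|\int w(t_0)|$, by taking for $w''$ a multiple of the positive or negative part of $w(t_0)$. The previous case and the contraction property give the upper bound in \eqref{def:stab}. Conservation of mass gives the lower bound. \qed

\section{Stability of shocks -- Part I: the regular case}\label{sec:I}

The Liouville property on $\R^N$ implies the same property on every quotient. By Theorem \ref{thm:crit}, it is therefore enough to work on $\R^N$. We begin with a version of the argument of \cite{CD}.

\begin{lem}\label{lem:CD}
Let $b$ be a bounded drift, invariant under a translation $\gamma=(\tau,k)$ with $\tau\geq0$. Then every bounded solution $\phi$ of \eqref{eq:B} on $(0,\infty)\times\R^N$ is invariant under $\gamma$.
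\end{lem}

\begin{proof}
The function $\psi=\phi(\cdot+\gamma)-\phi$ solves \eqref{eq:B}. Suppose that $a:=\sup\psi>0$. By the maximum principle, $\sup_x\psi(t,x)$ is non-decreasing in $t$. So there are points $z_n=(t_n,x_n)$ with $t_n\geq1$ and $\psi(z_n)\to a$. Set $z_n'=z_n+(1,0)$. Harnack's inequality for $a-\psi$ shows that $\psi(z_n'+j\gamma)\to a$ for each integer $j\geq0$. Summing over $j<J$, we get
$$
Ja=\lim_{n\to\infty}\big(\phi(z_n'+J\gamma)-\phi(z_n')\big)\leq2\|\phi\|_\infty,
$$
which is false for large $J$. Thus $\psi\leq0$, and the same argument applies to $-\phi$.
\end{proof}

\begin{lem}\label{lem:neigh}
Let $V\neq V'$ be stationary solutions on $Q=\R^N/\Lambda$ with $V'-V\in L^1(Q)$. Then $V$ has the Liouville property on $\R^N$.
\end{lem}

\begin{proof}
Let $\phi$ be an adjoint solution with $|\phi|\leq1$. By Lemma \ref{lem:CD}, it is independent of $t$ and $\Lambda$-periodic. By Lemma \ref{lem:interp}, $\rho=|V'-V|$ is positive, and we may assume that $\|\rho\|_1\leq M_0$. This function is a stationary solution of \eqref{eq:F} with the secant drift. Proposition \ref{prop:inter} shows that $T\int_Q\rho^2|\nabla\phi|$ is bounded as $T\to\infty$. Hence $\nabla\phi=0$.
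\end{proof}

\subsection{Proof of Theorem \ref{thm:stab} (i) and (ii)}

For $v(\cdot,p)$, we apply Lemma \ref{lem:neigh} on the torus. For a standing shock in a rational direction, we apply it on $\R^N/\Lambda_e$, with $V'$ another member of the family $(U_\lambda)$.

Let now $c\neq0$, let $U$ be a shock, and set $b_0=\p_uA(x,U)$. By Theorem \ref{thm:ex} and Proposition \ref{prop:hull}, $m=c^{-1}\p_tU$ is non-negative. As a limit of difference quotients, it solves \eqref{eq:F} with drift $b_0$. It is $\Gamma$-invariant and nonzero, hence positive by Harnack's inequality. The quotient $Z=\R^{1+N}/\Gamma$ has the fundamental domain $\R\times Y_0$, so that
$$
\int_Zm=\frac{p_l-p_r}{|c|}<\infty.
$$

By Lemma \ref{lem:CD}, a bounded adjoint solution $\phi$ extends to a $\Gamma$-invariant solution on $\R^{1+N}$. Its gradient is bounded by \eqref{in:grad}, and
$$
(\p_t+b_0\cdot\nabla+\Delta)\phi^2=2|\nabla\phi|^2.
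$$
Test the equation of $m$ on $Z$ against $\chi(s/R)\phi^2$, where $\chi\geq0$ is a cut-off function equal to one near $0$. We obtain
$$
\int_Zm\,\chi(s/R)|\nabla\phi|^2\leq\frac CR\int_Zm\qquad\forall R\geq1.
$$
Hence $\nabla\phi=0$, and $\phi$ is constant. \qed

\subsection{Proof of Corollary \ref{cor:asympt}}

By \eqref{in:smooth}, if the difference of two solutions tends to zero in $L^1$, then it also tends to zero in $L^\infty$. We may assume that $U=U_0$.

\textbf{(i)} Fix $k\in\Z^N$ with $k\cdot e>0$. As in Section \ref{sec:ex}, the difference between the shocks $U(0,\cdot-nk)$ and $U(0)$ is integrable on $Q$. Its mass is a positive constant times $n$. Every $U_\lambda$ lies between two such translates. Therefore $\lambda\mapsto\int_Q(U_\lambda-U)(0)$ is a continuous increasing bijection of $\R$. This determines $V$, and we apply \eqref{def:stab} with $\tilde u=V$.

\textbf{(ii)} The limit of the $L^1$ norm is given by \eqref{def:stab}. Let $\lambda>0$. The functions $U_\lambda-U$ and $U-U_{-\lambda}$ are positive and $\Gamma$-invariant, so they have a positive lower bound on $\{|s|\leq1\}$. At time $0$, this slab has infinite volume in $Q$. Hence there is a solution $\tilde u$ between $U_{-\lambda}$ and $U_\lambda$ such that $(\tilde u-u)(0)$ is integrable with zero mass. Then $\|u(t)-\tilde u(t)\|_\infty\to0$, and
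$$
\limsup_{t\to\infty}\|u(t)-U(t)\|_\infty\leq\|U_\lambda-U_{-\lambda}\|_\infty.
$$
Let $\lambda\to0$.

On the torus, the truncated flux has a stationary solution with mean $\mean{u(0)}$. By Theorem \ref{thm:stab}, $u(t)$ converges to it uniformly. This limit is bounded by $\sup|u|$, so it solves the original equation. \qed

\section{Stability of shocks -- Part II: standing shocks in irrational directions}\label{sec:II}

We now prove Theorem \ref{thm:stab} \textbf{(iii)}. Let $(\Psi_\lambda)$ be given by Proposition \ref{prop:hull}. The function $f(\lambda)=\int_{Y_0}\Psi_\lambda$ is non-decreasing and right-continuous, with limits $p_r$ and $p_l$.

\vskip1mm
\noindent{\it First step. The jumps of $f$.}
Suppose that $f$ jumps at $\sigma$. By \eqref{eq:equiv}, the integral of $\Psi_\sigma-\Psi_{\sigma^-}$ over $Y_k$ is the jump of $f$ at $\sigma-k\cdot e$. These points are distinct as $k$ ranges over $\Z^N/\Lambda_e$. Hence $\Psi_\sigma-\Psi_{\sigma^-}\in L^1(\R^N/\Lambda_e)$. By Lemmas \ref{lem:interp} and \ref{lem:neigh}, every $q\in[f(\sigma^-),f(\sigma)]$ is the integral over $Y_0$ of a shock with the Liouville property.

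The map $q\mapsto\inf\{\lambda,\ f(\lambda)\geq q\}$ sends the Lebesgue measure of $(p_r,p_l)$ to the measure $df$. It thus remains to prove that $\Psi_\sigma$ has the Liouville property for $df$-almost every continuity point $\sigma$ of $f$. At such a point, $\Psi_\sigma=\Psi_{\sigma^-}$ by Harnack's inequality, so $\Psi_\lambda\to\Psi_\sigma$ locally uniformly as $\lambda\to\sigma$.

\vskip1mm
\noindent{\it Second step. An entropy estimate.}
We adapt the entropy method of \cite{Ka,BDKY}. Fix $\delta>0$ and $R\geq1$. The function $n_\lambda=(\Psi_{\lambda+\delta}-\Psi_\lambda)/\delta$ is a non-negative stationary solution of \eqref{eq:F}, with a secant drift $b_\lambda$. Let $K_\lambda(T,x,x')$ be the corresponding fundamental solution over a time $T$. For integers $T\geq1$, set
\begin{align*}
H_T(\lambda,x)&=-\int_{\R^N}K_\lambda(T,x,x')\log K_\lambda(T,x,x')\,dx',\\
E^\delta_T(\lambda)&=\int_{|y|<R}\int_{|y'|<R}\|K_\lambda(T,y,\cdot)-K_\lambda(T,y',\cdot)\|_1^2\,dy\,dy'.
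\end{align*}
The sequence $E_T^\delta(\lambda)$ is non-increasing in $T$. Since $K_\lambda\leq C$ and $\int|x'-x|K_\lambda\,dx'\leq CT$, we have $|H_T|\leq C\log(2+T)$.

The density $K_\lambda(T+1,x,\cdot)$ is the average of the densities $K_\lambda(T,y,\cdot)$ against $K_\lambda(1,x,y)\,dy$. Hence
$$
J_T(\lambda,x):=H_{T+1}(\lambda,x)-\int K_\lambda(1,x,y)H_T(\lambda,y)\,dy
$$
is the average of the relative entropies of $K_\lambda(T,y,\cdot)$ with respect to $K_\lambda(T+1,x,\cdot)$. By Pinsker's inequality, the lower bound in \eqref{in:aronson} and the triangle inequality,
\be\label{in:pinsker}
J_T(\lambda,x)\geq C_R^{-1}E_T^\delta(\lambda)\qquad\forall x\in Y_0.
\ee

We multiply by $n_\lambda(x)$ and integrate over $(\lambda,x)\in\R\times Y_0$. The functions $n_\lambda$, $K_\lambda$ and $H_T$ are invariant when $\lambda$ is shifted by $k\cdot e$ and the space variables by $k$. Moreover, $\int n_\lambda(x)K_\lambda(1,x,y)\,dx=n_\lambda(y)$. Splitting the integral in $y$ into the cubes $Y_k$, and translating each of them to $Y_0$, we therefore get
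$$
\int_\R\!\int_{Y_0}n_\lambda J_T=\int_\R\!\int_{Y_0}n_\lambda\,(H_{T+1}-H_T).
$$
Since $\int_\R\int_{Y_0}n_\lambda=p_l-p_r$, summing \eqref{in:pinsker} over the times $1,\dots,T$ yields
$$
\int_\R\frac{f(\lambda+\delta)-f(\lambda)}\delta E_T^\delta(\lambda)\,d\lambda\leq C_R\frac{\log(2+T)}T,
$$
where $C_R$ does not depend on $\delta$. By Fubini's theorem, this reads
\be\label{in:entropy}
\int_\R\left(\frac1\delta\int_{\sigma-\delta}^\sigma E_T^\delta(\lambda)\,d\lambda\right)df(\sigma)\leq C_R\frac{\log(2+T)}T.
\ee

\vskip1mm
\noindent{\it Third step. Conclusion.}
Let $\sigma$ be a continuity point of $f$. Define $E_T(\sigma)$ in the same way as $E_T^\delta$, with the drift $\p_uA(x,\Psi_\sigma)$. As $\delta\to0$ with $\lambda\in[\sigma-\delta,\sigma]$, the drifts $b_\lambda$ converge locally uniformly to this drift. By Duhamel's formula, \eqref{in:grad} and dominated convergence, the fundamental solutions converge in $L^1(dx')$ for fixed $T$ and $y$. Hence $E^\delta_T(\lambda)\to E_T(\sigma)$.

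We apply Fatou's lemma in \eqref{in:entropy}, and then let $T\to\infty$. For $df$-almost every continuity point $\sigma$ and every integer $R$, we obtain $E_T(\sigma)\to0$. A bounded adjoint solution $\phi$ associated with such a $\Psi_\sigma$ is independent of $t$, by Lemma \ref{lem:CD}. Thus
$$
\int_{|y|<R}\int_{|y'|<R}|\phi(y)-\phi(y')|^2\,dy\,dy'\leq\|\phi\|_\infty^2E_T(\sigma)\to0.
$$
Hence $\phi$ is constant, and Theorem \ref{thm:stab} is proved. \qed

\appendix
\section{Linear equations with a bounded drift}

Let $b$ be measurable, with $|b|\leq B$. All constants below are uniform in $b$. We use the following classical facts \cite{Ar,LSU}.

Equations \eqref{eq:F} and \eqref{eq:B} have a common fundamental solution $K(t,x;t',x')$, which is a probability density in $x'$. Their bounded solutions satisfy, for $t<t'$,
$$
w(t',x')=\int w(t,x)K\,dx,\qquad\phi(t,x)=\int K\phi(t',x')\,dx'.
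$$
They obey interior H\"older estimates. Non-negative solutions obey Harnack's inequality, with time reversed for \eqref{eq:B}. For $0<\tau=t'-t\leq2$, Aronson's bounds read
\be\label{in:aronson}
C^{-1}\tau^{-N/2}e^{-C|x-x'|^2/\tau}\leq K\leq C\tau^{-N/2}e^{-|x-x'|^2/(C\tau)}.
\ee
It follows that solutions of \eqref{eq:F} on $Q$ satisfy
\be\label{in:smooth}
\|w(t)\|_*\leq C\|w(0)\|_*,\qquad\|w(t+1)\|_*\leq C\|w(t)\|_1\qquad\forall t\geq0.
\ee
The interior $W^{2,q}$ estimates for \eqref{eq:B} bound $\nabla\phi$ locally in terms of $\sup|\phi|$. In particular,
\be\label{in:grad}
\|\nabla\phi(t)\|_\infty\leq C\max\big(1,(T-t)^{-1/2}\big)\|\phi(T)\|_\infty.
\ee

Proposition \ref{prop:inter} requires the nearly sharp Gaussian exponents, which we derive for completeness. Recall that $G_a(x)=\exp(-|x|^2/4a)$.

\begin{lem}\label{lem:gauss}
For $\e\in(0,1/4)$, there is $C=C(N,B,\e)$ such that, for $\tau=t'-t\in[1/2,2]$,
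$$
C^{-1}G_{\tau-\e}(x-x')\leq K(t,x;t',x')\leq CG_{\tau+\e}(x-x').
$$
For $\tau=1$, we also have $|\nabla_xK|\leq CG_{1+\e}(x-x')$. In these bounds, $x$ may be replaced on the Gaussian side by any point of the cube $Y_k$ containing it.
\end{lem}

\begin{proof}
A bounded shift in the argument of $G_a$ is absorbed by an arbitrarily small change of $a$. This gives the last assertion, and we use it freely below.

Let $\mathbb P$ and $\mathbb P_0$ be the laws, on a time interval of length $2$, of the diffusions with generators $\Delta+b\cdot\nabla$ and $\Delta$ which start from $x$ at time $t$. By Girsanov's theorem, the density $d\mathbb P/d\mathbb P_0$ has moments of all real orders, bounded in terms of $B$ and of the order. By H\"older's inequality, for every $q>1$ and every event $E$,
$$
\mathbb P(E)\leq C_q\mathbb P_0(E)^{1/q},\qquad\mathbb P_0(E)\leq C_q\mathbb P(E)^{1/q}.
$$
Take $q$ close to $1$. For $h\in[1/4,2]$ and any small $\e'>0$, we get
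$$
C^{-1}G_{h-\e'}(x-z)\leq\int_{|y-z|<1}K(t,x;t+h,y)\,dy\leq CG_{h+\e'}(x-z).
$$
Now take $h=\tau-\delta$ with $\delta\leq1/4$, and use \eqref{in:aronson} on the remaining time $\delta$. The Chapman--Kolmogorov identity bounds $K$ from below by a multiple of $G_{\tau-\delta-\e'}$, and from above by a multiple of $G_{\tau+2\e'+C'\delta}$, where $C'$ depends only on $N$ and $B$. We choose $\delta$ and $\e'$ small.

Finally, $K$ solves \eqref{eq:B} in the variables $(t,x)$. The interior gradient estimate on $(t,t+1/2)\times\{|\cdot-x|<1\}$, together with the upper bound, gives the estimate of $\nabla_xK$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} D. G. Aronson, \emph{Non-negative solutions of linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa \textbf{22} (1968).

\bibitem{BDKY} I. Benjamini, H. Duminil-Copin, G. Kozma and A. Yadin, \emph{Disorder, entropy and harmonic functions}, Ann. Probab. \textbf{43} (2015).

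\bibitem{BH} H. Berestycki and F. Hamel, \emph{Front propagation in periodic excitable media}, Comm. Pure Appl. Math. \textbf{55} (2002).

\bibitem{BB} S. Bianchini and A. Bressan, \emph{Vanishing viscosity solutions of nonlinear hyperbolic systems}, Ann. of Math. \textbf{161} (2005).

\bibitem{Bony} J.-M. Bony, \emph{Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann, en dimension 1 d'espace}, Journ\'ees \'Equations aux D\'eriv\'ees Partielles (1987).

\bibitem{CLM} Y. Cai, C. Liu and M. Mei, \emph{Cylindrical wave fronts for scalar viscous conservation laws in cylinder: Part II. Stability in 2-D}, arXiv:2612.12260.

\bibitem{CD} G. Choquet and J. Deny, \emph{Sur l'\'equation de convolution $\mu=\mu*\sigma$}, C. R. Acad. Sci. Paris \textbf{250} (1960).

\bibitem{D10} A.-L. Dalibard, \emph{Long time behaviour of viscous scalar conservation laws}, arXiv:0812.1627. Published as \emph{Long time behavior of parabolic scalar conservation laws with space periodic flux}, Indiana Univ. Math. J. \textbf{59} (2010).

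\bibitem{D11} A.-L. Dalibard, \emph{Stability of periodic stationary solutions of scalar conservation laws with space-periodic flux}, J. Eur. Math. Soc. \textbf{13} (2011), 1245--1288.

\bibitem{DK} A.-L. Dalibard and M.-J. Kang, \emph{Existence and stability of planar shocks of viscous scalar conservation laws with space-periodic flux}, J. Math. Pures Appl. \textbf{107} (2017); arXiv:1603.05087.

\bibitem{FX} G. Fennemore and J. Xin, \emph{Wetting fronts in one-dimensional periodically layered soils}, SIAM J. Appl. Math. \textbf{58} (1998), 387--427.

\bibitem{FS} H. Freist\"uhler and D. Serre, \emph{$L^1$ stability of shock waves in scalar viscous conservation laws}, Comm. Pure Appl. Math. \textbf{51} (1998).

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Gl} J. Glimm, \emph{Solutions in the large for nonlinear hyperbolic systems of equations}, Comm. Pure Appl. Math. \textbf{18} (1965).

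\bibitem{Go} J. Goodman, \emph{Stability of viscous scalar shock fronts in several dimensions}, Trans. Amer. Math. Soc. \textbf{311} (1989).

\bibitem{HZ} D. Hoff and K. Zumbrun, \emph{Asymptotic behavior of multidimensional scalar viscous shock fronts}, Indiana Univ. Math. J. \textbf{49} (2000).

\bibitem{Ka} V. A. Kaimanovich, \emph{Brownian motion on foliations: entropy, invariant measures, mixing}, Funct. Anal. Appl. \textbf{22} (1988).

\bibitem{KO} M.-J. Kang and H. Oh, \emph{Decay of large solutions around shocks to multi-D viscous conservation law with strictly convex flux}, arXiv:2501.04311.

\bibitem{KM} C. E. Kenig and F. Merle, \emph{Asymptotic stability and Liouville theorem for scalar viscous conservation laws in cylinders}, Comm. Pure Appl. Math. \textbf{59} (2006), 769--796.

\bibitem{LSU} O. A. Lady\v{z}enskaja, V. A. Solonnikov and N. N. Ural'ceva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., 1968.

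\bibitem{LB} V. Le Blanc, \emph{$L^1$-stability of periodic stationary solutions of scalar convection-diffusion equations}, J. Differential Equations \textbf{247} (2009).

\bibitem{OR} S. Osher and J. Ralston, \emph{$L^1$ stability of travelling waves with applications to convective porous media flow}, Comm. Pure Appl. Math. \textbf{35} (1982).

\bibitem{Xin} J. Xin, \emph{Existence of multidimensional traveling waves in the transport of reactive solutes through periodic porous media}, Arch. Rational Mech. Anal. \textbf{128} (1994), 75--103.

\end{thebibliography}

\end{document}
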